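\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,mathtools,esint,a4wide}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\data}{\mathtt{data}}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,dx}
\newcommand{\ern}{\mathbb{R}^n}

\title[Double phase problems with measure data]{A short proof of gradient estimates for elliptic measure data problems with double phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local Calder\'on--Zygmund estimates of Song, Youn and Zatorska-Goldstein for equations modeled on
\[ -\divo(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=\mu, \]
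where $\mu$ is a finite measure. A single comparison is made, between a truncation of the solution and a solution to an autonomous equation. We use no regularity theory for double phase equations and do not distinguish between phases. The argument covers the whole range $2-1/n<p\le n$, with constants independent of the solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the integrability of the gradient of solutions to equations of the type
\begin{equation}\label{model}
-\divo(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=\mu\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\ern$, $n\ge2$, is a bounded domain, $p<q$, $a(\cdot)\ge0$, and $\mu$ is a finite signed Borel measure, extended by zero outside $\Omega$. Operators of this kind go back to Zhikov \cite{Zhi}. Their growth switches from $p$ to $q$ as one leaves the zero set of $a(\cdot)$, and regularity requires $q-p$ to be small in relation to the smoothness of $a(\cdot)$, see \cite{ELM}. For solutions of finite energy, the theory was developed by Baroni, Colombo and Mingione \cite{BCM,CM15a,CM15b,CM16}.

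With measure data the energy is in general infinite. For the $p$-Laplacian, Mingione \cite{Min} and Phuc \cite{Phuc} showed that $|Du|^{p-1}$ inherits the integrability of the fractional maximal function
\[ \mathbf{M}_1(\mu)(x)\coloneqq\sup_{r>0}\frac{|\mu|(B_r(x))}{r^{n-1}}. \]
The corresponding result for \eqref{model} is due to Song and Youn \cite{SY} when $2\le p\le n$, and to Song, Youn and Zatorska-Goldstein \cite{SYZ} when $2-1/n<p<2$. More recently, Baroni \cite{Ba} bounded the flux pointwise, up to an additive constant, by its local average and a Riesz potential of $|\mu|$. Together with the Muckenhoupt--Wheeden inequality \cite{MW}, this gives another route to the qualitative part of these results. It is a deeper theorem, whose proof involves an excess decay estimate for the flux and a linearization of the equation.

Our purpose is to prove the theorem of \cite{SYZ} in a much more elementary way. Apart from standard facts on Sobolev spaces and monotone operators, the only result we quote is Lieberman's interior Lipschitz estimate for autonomous equations \cite{Lie}, which is also used in \cite{SYZ}.

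\subsection{Assumptions and main result}
We study the problem
\begin{equation}\label{main.eq}
-\divo A(x,Du)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
For $x\in\Omega$ and $t\ge0$, set
\[ H(x,t)\coloneqq t^p+a(x)t^q,\qquad h(x,t)\coloneqq t^{p-1}+a(x)t^{q-1}. \]
The vector field $A:\Omega\times\ern\to\ern$ is of class $C^1$ in $z\in\ern\setminus\{0\}$, vanishes at $z=0$, and satisfies
\begin{equation}\label{growth}
\begin{cases}
|A(x,z)|+|\partial A(x,z)||z|\le Lh(x,|z|),\\
\partial A(x,z)\zeta\cdot\zeta\ge\nu h(x,|z|)|z|^{-1}|\zeta|^2,\\
|A(x_1,z)-A(x_2,z)|\le L|a(x_1)-a(x_2)||z|^{q-1}
\end{cases}
\end{equation}
for all $x,x_1,x_2\in\Omega$, $z\ne0$ and $\zeta\in\ern$, where $\partial=\partial_z$ and $0<\nu\le L$. We suppose that
\begin{equation}\label{a.holder}
0\le a\in C^{0,\alpha}(\Omega)\quad\text{for some }\alpha\in(0,1],
\end{equation}
and that
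\begin{equation}\label{rate}
2-\frac1n<p\le n,\qquad 1<\frac{q-1}{p-1}<1+\frac{\alpha}{n-1}.
\end{equation}
Solutions are understood as in \cite{SY,SYZ}, following Boccardo and Gallou\"et \cite{BG}.

\begin{definition}\label{def.sola}
Let $u\in W^{1,1}_0(\Omega)$ be a distributional solution to \eqref{main.eq} with $A(\cdot,Du)\in L^1(\Omega)$. We call $u$ a SOLA if it is the limit in $W^{1,1}_0(\Omega)$ of weak solutions $u_j\in W^{1,H}_0(\Omega)$ to $-\divo A(x,Du_j)=\mu_j$, where the functions $\mu_j\in L^\infty(\Omega)$ converge to $\mu$ weakly$^*$ as measures and
\begin{equation}\label{muj}
\limsup_{j\to\infty}|\mu_j|(B)\le|\mu|(\overline B)\quad\text{for every ball }B\subset\ern.
\end{equation}
\end{definition}

Writing $\data\coloneqq(n,p,q,\nu,L)$, we can state the result.

\begin{theorem}\label{main.thm}
Assume \eqref{growth}--\eqref{rate}, let $u$ be a SOLA to \eqref{main.eq}, and let $\gamma\in(1,\infty)$. Then
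\begin{equation}\label{implication}
\mathbf{M}_1(\mu)\in L^\gamma_{\loc}(\Omega)\implies h(\cdot,|Du|)\in L^\gamma_{\loc}(\Omega).
\end{equation}
More precisely, there are $c\equiv c(\data)$, $c_\gamma\equiv c_\gamma(\data,\gamma)$ and $R_0\equiv R_0(\data,\alpha,[a]_\alpha,|\mu|(\Omega),\gamma)\in(0,1)$ such that
\begin{equation}\label{main.est}
\left(\fint_{B_R}[h(x,|Du|)]^\gamma\dx\right)^{1/\gamma}\le c\fint_{B_{2R}}h(x,|Du|)\dx+c_\gamma\left(\fint_{B_{2R}}[\mathbf{M}_1(\mu)]^\gamma\dx\right)^{1/\gamma}
\end{equation}
for every ball $B_{2R}\Subset\Omega$ with $2R<R_0$.
\end{theorem}

\begin{remark}
The case $p<2$ is \cite[Theorem 1.2]{SYZ}, and the case $p\ge2$ is the main theorem of \cite{SY}. In those statements $c$, $c_\gamma$ and $R_0$ also depend on $\|a\|_{L^\infty}$ and on Lebesgue norms of $Du$, which is not so here. As there, $c$ is independent of $\gamma$.
\end{remark}

\subsection{Technical novelties}
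In \cite{SY,SYZ} the solution is compared with a solution to the homogeneous double phase equation, which in turn is compared with a solution to a frozen equation. The intermediate equation needs its own regularity theory, consisting of an iterated reverse H\"older inequality and a higher integrability theorem that goes back to \cite{CM15a,CM16}. The singular case also needs a reverse H\"older inequality for $Du$. Both comparisons are split into a $p$-phase and a $(p,q)$-phase.

We dispense with the intermediate equation. After a rescaling, the flux has average at most one, while the measure and the oscillation of the coefficient are at most $\delta$. For some small exponents $\beta,\theta>0$, the argument then runs as follows.
\begin{itemize}
\item[(i)] The truncation of the solution at height $k$ has energy $O(k)$, and it solves the homogeneous equation up to a measure of mass $O(k^{-\beta})$.
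\item[(ii)] Let $v$ solve the frozen equation with this truncation as boundary datum. We do not know that $v$ has finite double phase energy up to the boundary, so we multiply the test function by a logarithmic cut-off. By Hardy's inequality this costs $O(1/k)$. On the support of the cut-off $Dv$ is bounded, so freezing costs only $c_k\delta$, and $\delta$ is chosen after $k$.
\item[(iii)] The resulting interior bound for $Dv$ grows with $k$. However, $Dv$ is close to the gradient of the solution outside a set of measure $O(k^{-\theta})$. The Lipschitz estimate, used with the small exponent $\theta$, turns this into a bound independent of $k$.
\end{itemize}

The new point is this combination; the individual tools are known. The truncation estimates come from \cite{BBGGPV,BG}, and the idea that truncations solve equations with measure data comes from the theory of renormalized solutions \cite{DMOP}. The closest relatives of our comparison lemma are the harmonic approximation lemmas of \cite{BCM,DSV}, which concern finite energy solutions and use Lipschitz truncation, and the one of Kuusi and Mingione \cite{KM} for the $p$-Laplace system with measure data, which uses truncation and compactness. A treatment of finite energy double phase problems without phases was given by H\"ast\"o and Ok \cite{HO}. Our last step is an exit time argument as in \cite{AM,CP}, localized by a power of the distance function as in \cite{Iw}.

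Section \ref{sec.pre} contains two preliminary lemmas, and Section \ref{sec.ref} recalls the Lipschitz estimate. The comparison is carried out in Section \ref{sec.comp}, and Theorem \ref{main.thm} is deduced in Section \ref{sec.proof}.

\section{Preliminaries}\label{sec.pre}

\subsection{Notation}
The letter $c$ stands for constants depending only on $\data$, unless we say otherwise. For a ball $B$, we write $tB$ for the concentric ball with $t$ times the radius. We set $p'\coloneqq p/(p-1)$ and $T_k(t)\coloneqq\max\{-k,\min\{t,k\}\}$.

By \eqref{rate}, both $1$ and $q-1$ are smaller than $n(p-1)/(n-1)$. We fix exponents $s,\beta,\theta$, depending only on $n,p,q$, such that
\begin{equation}\label{exponents}
\max\{1,q-1\}<s<\frac{n(p-1)}{n-1},\qquad\beta\coloneqq1-\frac{q-1}{s},\qquad\theta\coloneqq\frac{\beta}{q+1}.
\end{equation}
Integrating $\eqref{growth}_2$ along a segment gives the usual monotonicity inequality
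\begin{equation}\label{mono}
\frac{h(x,|z_1|+|z_2|)}{|z_1|+|z_2|}|z_1-z_2|^2\le c\,(A(x,z_1)-A(x,z_2))\cdot(z_1-z_2).
\end{equation}
In particular, $H(x,|z|)\le cA(x,z)\cdot z$. We shall also use the obvious inequality
\begin{equation}\label{young}
h(x,t)\tau\le H(x,t)+H(x,\tau)\qquad\text{for }t,\tau\ge0.
\end{equation}

\subsection{Function spaces}
The space $W^{1,H}(\Omega)$ consists of the functions $w\in W^{1,1}(\Omega)$ for which $H(\cdot,|w|)$ and $H(\cdot,|Dw|)$ are integrable. It is a reflexive Banach space with the Luxemburg norm \cite{HH}, and $W^{1,H}_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in it. The following standard lemma (compare \cite{CM15b,ELM}) provides our test functions.

\begin{lemma}\label{lem.test}
Assume \eqref{a.holder} and \eqref{rate}. Every bounded $\varphi\in W^{1,H}(\Omega)$ with compact support belongs to $W^{1,H}_0(\Omega)$. So does $\Psi(w)$, if $w\in W^{1,H}_0(\Omega)$ and $\Psi:\mathbb{R}\to\mathbb{R}$ is Lipschitz with $\Psi(0)=0$.
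\end{lemma}

\begin{proof}
Let $\varphi_\rho$ be the mollification of $\varphi$ at a small scale $\rho$. We have $|D\varphi_\rho|\le C/\rho$ with $C$ depending on $\varphi$, and $q-p\le\alpha$ by \eqref{rate}. Hence, by \eqref{a.holder} and Jensen's inequality,
\[ H(x,|D\varphi_\rho(x)|)\le C\Big(|D\varphi_\rho(x)|^p+\inf_{B_\rho(x)}a\,|D\varphi_\rho(x)|^q\Big)\le C\,[H(\cdot,|D\varphi|)]_\rho(x). \]
The right-hand side converges in $L^1$, so $\varphi_\rho\to\varphi$ in $W^{1,H}(\Omega)$ by Vitali's theorem. For the second claim, let $w_i\in C_0^\infty(\Omega)$ tend to $w$ in $W^{1,H}(\Omega)$. The functions $\Psi(w_i)$ lie in $W^{1,H}_0(\Omega)$ by the first claim, are bounded there, and tend to $\Psi(w)$ in $L^1$. Reflexivity concludes the proof.
\end{proof}

\subsection{A truncation lemma}
The next lemma is a local form of an estimate from \cite{BBGGPV}.

\begin{lemma}\label{lem.BG}
Let $l$ be a median of $w\in W^{1,p}(B_r)$ and let $\Lambda>0$. If
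\[ \fint_{B_r}|DT_k(w-l)|^p\dx\le\Lambda^{p-1}\frac kr\qquad\text{for all }k\ge\Lambda r, \]
then $\fint_{B_r}|Dw|^s\dx\le c\Lambda^s$.
\end{lemma}

\begin{proof}
By scaling we may take $r=\Lambda=1$ and $l=0$. Put $\chi\coloneqq np/(n-p)$ if $p<n$, so that $\bar s\coloneqq p\chi/(p'+\chi)$ equals $n(p-1)/(n-1)>s$. If $p=n$, take $\chi$ so large that again $\bar s>s$. Since zero is a median of $T_k(w)$, the Sobolev--Poincar\'e inequality gives $k|\{|w|\ge k\}|^{1/\chi}\le ck^{1/p}$ for $k\ge1$. Therefore
\[ |\{|Dw|>t\}|\le|\{|DT_k(w)|>t\}|+|\{|w|\ge k\}|\le ckt^{-p}+ck^{-\chi/p'}. \]
For $t\ge1$ and $k=t^{p-\bar s}$, the right-hand side is $ct^{-\bar s}$. The claim follows as $\bar s>s$.
\end{proof}

\section{Regularity for reference problems}\label{sec.ref}

For $b\in(0,1]$, let
\begin{equation}\label{def.h0}
h_0(t)\coloneqq bt^{p-1}+(1-b)t^{q-1},\qquad H_0(t)\coloneqq th_0(t).
\end{equation}
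Note that $W^{1,H_0}$ is just $W^{1,p}$ if $b=1$, and $W^{1,q}$ otherwise. Let $A_0:\ern\to\ern$ be a vector field, independent of $x$, which satisfies $\eqref{growth}_{1,2}$ with $h_0$ in place of $h$. Since $p-1\le th_0'(t)/h_0(t)\le q-1$, the equation
\begin{equation}\label{frozen}
-\divo A_0(Dv)=0
\end{equation}
is uniformly elliptic, uniformly in $b$, and \cite[Lemma 5.1]{Lie} gives the following.

\begin{lemma}[Lieberman]\label{lem.Lip}
If $v\in W^{1,H_0}(B)$ is a bounded weak solution to \eqref{frozen} in a ball $B$, then $v\in C^1(B)$ and
\[ \sup_{\frac12B}H_0(|Dv|)\le c\fint_BH_0(|Dv|)\dx, \]
where $c\equiv c(\data)$ does not depend on $b$.
\end{lemma}

As is well known, the exponent on the right-hand side can be lowered.

\begin{lemma}\label{lem.small}
If $v\in W^{1,H_0}(B_3)$ is a bounded weak solution to \eqref{frozen} in $B_3$, then
\[ \sup_{B_1}\,[H_0(|Dv|)]^\theta\le c\int_{B_2}[H_0(|Dv|)]^\theta\dx. \]
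\end{lemma}

\begin{proof}
Let $F\coloneqq H_0(|Dv|)$, $\varrho(x)\coloneqq\operatorname{dist}(x,\partial B_2)$ and $K\coloneqq\sup_{B_2}\varrho^{n/\theta}F<\infty$. For $x\in B_2$, we have $F\le cK\varrho(x)^{-n/\theta}$ on $B_{\varrho(x)/2}(x)$. Lemma \ref{lem.Lip} on this ball yields
\[ F(x)\le c\varrho(x)^{-n}\big(K\varrho(x)^{-n/\theta}\big)^{1-\theta}\int_{B_2}F^\theta\,dy=c\varrho(x)^{-n/\theta}K^{1-\theta}\int_{B_2}F^\theta\,dy. \]
Thus $K^\theta\le c\int_{B_2}F^\theta\,dy$.
\end{proof}

\section{Comparison estimates}\label{sec.comp}

We first work in a normalized setting, on balls centered at the origin. Let $b,\delta\in(0,1]$, let $h_0,H_0,A_0$ be as in Section \ref{sec.ref}, and let
\[ \tilde h(x,t)\coloneqq bt^{p-1}+\tilde a(x)t^{q-1},\qquad\tilde H(x,t)\coloneqq t\tilde h(x,t). \]
We consider a vector field $\tilde A$ on $B_5\times\ern$ that satisfies $\eqref{growth}_{1,2}$ with $\tilde h$ in place of $h$, and we assume that
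\begin{equation}\label{close}
1-b\le\tilde a(x)\le1-b+\delta,\qquad|\tilde A(x,z)-A_0(z)|\le L\delta|z|^{q-1}.
\end{equation}
Inequalities \eqref{mono} and \eqref{young} hold for $\tilde A$ and $A_0$ as well, with constants independent of $b$. Moreover,
\begin{equation}\label{elementary}
t^p\le1+H_0(t),\qquad h_0(t)\le\tilde h(x,t)\le h_0(t)+\delta t^{q-1}\le1+2t^{q-1}.
\end{equation}

\begin{lemma}\label{lem.key}
There is $N\equiv N(\data)\ge1$ such that for every $\varepsilon>0$ the following holds with some $\delta\equiv\delta(\data,\varepsilon)\in(0,1]$. Assume \eqref{close}, and let $w\in W^{1,\tilde H}(B_5)$ and $\tilde\mu\in L^1(B_5)$ satisfy
\begin{equation}\label{weak}
\int_{B_5}\tilde A(x,Dw)\cdot D\varphi\dx=\int_{B_5}\tilde\mu\varphi\dx
\end{equation}
for all bounded $\varphi\in W^{1,\tilde H}(B_5)$ with compact support. If
\begin{equation}\label{normalized}
\fint_{B_5}\tilde h(x,|Dw|)\dx\le1\qquad\text{and}\qquad\int_{B_5}|\tilde\mu|\dx\le\delta,
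\end{equation}
then
\[ \fint_{B_1}\big(\tilde h(x,|Dw|)-N\big)_+\dx\le\varepsilon. \]
\end{lemma}

\begin{proof}
We may assume that zero is a median of $w$ in $B_4$. Let $k\ge1$ be a level to be fixed at the end, put $w_k\coloneqq T_k(w)$, and suppose that $\delta\le1/k$. Constants depending on $k$ as well as on $\data$ are written $c_k$.

\smallskip
\textit{Step 1: Energy between two levels.}
Let $\tau\ge0$, $\ell>0$ and $i\in\{3,4\}$, and take a standard cut-off function $\phi\in C_0^\infty(B_{i+1})$ with $\phi=1$ on $B_i$. The function $T_\ell(w-T_\tau(w))$ is bounded by $\ell$ and vanishes on $\{|w|\le\tau\}$. Testing \eqref{weak} with its product with $\phi$, we get
\begin{equation}\label{levels}
\frac1\ell\int_{B_i\cap\{\tau<|w|<\tau+\ell\}}\tilde H(x,|Dw|)\dx\le c\int_{B_{i+1}\cap\{|w|>\tau\}}\tilde h(x,|Dw|)\dx+c\delta.
\end{equation}
The case $\tau=0$, $i=4$ and \eqref{normalized} give
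\begin{equation}\label{energy.w}
\int_{B_4}\tilde H(x,|DT_\ell(w)|)\dx\le c\ell\qquad\text{for all }\ell>0.
\end{equation}
By \eqref{elementary}, we can apply Lemma \ref{lem.BG} with $\Lambda=c$. This and Poincar\'e's inequality yield
\begin{equation}\label{Ls}
\int_{B_4}\big(|w|+|Dw|^s\big)\dx\le c.
\end{equation}
By Chebyshev's and H\"older's inequalities, it follows that
\begin{equation}\label{equi}
|B_4\cap\{|w|>k\}|\le\frac ck\qquad\text{and}\qquad\int_E\tilde h(x,|Dw|)\dx\le c|E|^\beta
\end{equation}
for every measurable set $E\subset B_4$.

\smallskip
\textit{Step 2: The truncation is almost a solution.}
Let $\varphi\in W^{1,\tilde H}(B_3)$ have compact support and satisfy $|\varphi|\le1$. Test \eqref{weak} with $\xi_\ell\varphi$, where $\xi_\ell\coloneqq1-|T_\ell(w-w_k)|/\ell$. By \eqref{levels} with $\tau=k$, $i=3$, and by \eqref{equi},
\[ \int_{B_3}\xi_\ell\,\tilde A(x,Dw)\cdot D\varphi\dx\le\delta+\frac L\ell\int_{B_3\cap\{k<|w|<k+\ell\}}\tilde H(x,|Dw|)\dx\le ck^{-\beta}. \]
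As $\ell\to0$, the functions $\xi_\ell\in[0,1]$ tend to the indicator of $\{|w|\le k\}$. By \eqref{young} and dominated convergence,
\begin{equation}\label{almost}
\int_{B_3}\tilde A(x,Dw_k)\cdot D\varphi\dx\le ck^{-\beta}.
\end{equation}

\smallskip
\textit{Step 3: Comparison with the frozen problem.}
Since $H_0\le\tilde H$, we have $w_k\in W^{1,H_0}(B_3)$. Let $v\in w_k+W^{1,H_0}_0(B_3)$ be the weak solution to \eqref{frozen}; by the maximum principle, $|v|\le k$. Set
\[ \psi\coloneqq T_1(w_k-v)\in W^{1,H_0}_0(B_3),\qquad d(x)\coloneqq1-|x|/3. \]
Testing \eqref{frozen} with $v-w_k$ and using Young's inequality, we bound the $H_0$-energy of $v$, and hence that of $\psi$, by that of $w_k$. Hardy's inequality $\|\psi/d\|_{L^m(B_3)}\le c\|D\psi\|_{L^m(B_3)}$ holds for $m=p$, and also for $m=q$ if $b<1$. With \eqref{energy.w}, we obtain
\begin{equation}\label{energy.v}
\int_{B_3}\big[H_0(|Dw_k|)+H_0(|Dv|)+H_0(|D\psi|)+H_0(|\psi|/d)\big]\dx\le ck.
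\end{equation}
Lemma \ref{lem.Lip} then gives
\begin{equation}\label{crude}
H_0(|Dv|)\le ckd^{-n}\quad\text{in }B_3.
\end{equation}

We now introduce the cut-off function
\[ \eta\coloneqq\big(1+k^{-2}\log d\big)_+. \]
It is Lipschitz, takes values in $[0,1]$, and satisfies
\begin{equation}\label{eta}
\operatorname{supp}\eta=\{d\ge e^{-k^2}\},\qquad|D\eta|\le\frac1{k^2d},\qquad|B_3\cap\{\eta<1/2\}|\le ce^{-k^2/2}.
\end{equation}
On $\operatorname{supp}\eta$ we have $|Dv|+|D\eta|\le c_k$, by \eqref{crude}. Therefore $\varphi\coloneqq\eta\psi$ is admissible both in \eqref{almost} and in the weak form of \eqref{frozen}. Consider
\[ W\coloneqq\big(\tilde A(x,Dw_k)-\tilde A(x,Dv)\big)\cdot D\psi. \]
Almost everywhere, $D\psi$ is either $0$ or $Dw_k-Dv$, so $W\ge0$. Since $\eta D\psi=D\varphi-\psi D\eta$ and $\int_{B_3}A_0(Dv)\cdot D\varphi\dx=0$, we have
\begin{align*}
\int_{B_3}\eta W\dx&=\int_{B_3}\tilde A(x,Dw_k)\cdot D\varphi\dx+\int_{B_3}\big(A_0(Dv)-\tilde A(x,Dv)\big)\cdot D\varphi\dx\\
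&\quad-\int_{B_3}\psi\big(\tilde A(x,Dw_k)-\tilde A(x,Dv)\big)\cdot D\eta\dx\eqqcolon I_1+I_2+I_3.
\end{align*}
By \eqref{almost}, $I_1\le ck^{-\beta}$. By \eqref{close} and \eqref{energy.v}, $I_2\le c_k\delta\int_{B_3}|D\varphi|\dx\le c_k\delta$. Finally, \eqref{elementary} and \eqref{eta} give
\begin{align*}
I_3&\le\frac L{k^2}\int_{B_3}\big[h_0(|Dw_k|)+h_0(|Dv|)\big]\frac{|\psi|}d\dx+L\delta\int_{B_3}\big(|Dw_k|^{q-1}+|Dv|^{q-1}\big)|D\eta|\dx\\
&\le\frac ck+c_k\delta,
\end{align*}
where we used \eqref{young} and \eqref{energy.v} for the first integral and \eqref{Ls} for the second. Thus, if $\delta$ is small enough in terms of $k$ and $\data$,
\begin{equation}\label{W.small}
\int_{B_3}\eta W\dx\le ck^{-\beta}.
\end{equation}

\smallskip
\textit{Step 4: Closeness in measure.}
For every $\sigma\in(0,1]$,
\begin{equation}\label{pointwise}
|D\psi|\le\sigma(1+|Dw_k|)+c\sigma^{-q}W\quad\text{a.e. in }B_3.
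\end{equation}
Indeed, suppose that $|D\psi|>\sigma(1+|Dw_k|)$. Then $D\psi=Dw_k-Dv$, and $t\coloneqq|Dw_k|+|Dv|$ satisfies $\sigma\le t\le2|Dw_k|+|D\psi|\le3|D\psi|/\sigma$. Hence \eqref{mono} gives
\[ cW\ge h_0(t)\frac{|D\psi|^2}t\ge h_0(\sigma)\frac\sigma3|D\psi|\ge\frac{\sigma^q}3|D\psi|. \]

We integrate \eqref{pointwise} over $\{\eta\ge1/2\}$, using \eqref{Ls} and \eqref{W.small}. On $\{\eta<1/2\}$ we use H\"older's inequality, \eqref{eta}, and the bound $\int_{B_3}|D\psi|^p\dx\le ck$ from \eqref{energy.v}. With $\sigma=k^{-\theta}$, this gives
\[ \int_{B_3}|D\psi|\dx\le c\sigma+c\sigma^{-q}k^{-\beta}+ck^{1/p}e^{-k^2/(2p')}\le ck^{-\theta}. \]
By Poincar\'e's inequality, also $\int_{B_3}|\psi|\dx\le ck^{-\theta}$. Up to a null set,
\[ E\coloneqq\{x\in B_3:|Dw-Dv|>1\}\subset\{|w|>k\}\cup\{|\psi|=1\}\cup\{|D\psi|>1\}. \]
Together with \eqref{equi}, this shows that
\begin{equation}\label{E.small}
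|E|\le ck^{-\theta}.
\end{equation}

\smallskip
\textit{Step 5: A Lipschitz bound independent of $k$.}
On $B_2\cap E$ we have $H_0(|Dv|)\le ck$ by \eqref{crude}, while on $B_2\setminus E$ we have $H_0(|Dv|)\le(1+|Dw|)^q$. Since $q\theta<1$, Lemma \ref{lem.small}, \eqref{E.small} and \eqref{Ls} imply
\[ \sup_{B_1}\,[H_0(|Dv|)]^\theta\le ck^\theta|E|+c\int_{B_2}(1+|Dw|)\dx\le c. \]
Thus $|Dw|\le1+|Dv|\le c$ on $B_1\setminus E$, and so $\tilde h(x,|Dw|)\le N$ there for some $N\equiv N(\data)\ge1$. By \eqref{equi} and \eqref{E.small},
\[ \fint_{B_1}\big(\tilde h(x,|Dw|)-N\big)_+\dx\le c\int_E\tilde h(x,|Dw|)\dx\le ck^{-\beta\theta}. \]
We choose $k$ so that $ck^{-\beta\theta}\le\varepsilon$, and then $\delta\le1/k$ so that \eqref{W.small} holds.
\end{proof}

We return to the SOLA $u$. Given $\varepsilon>0$, let $N$ and $\delta$ be as in Lemma \ref{lem.key}, and set
\begin{equation}\label{def.fg}
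f\coloneqq h(\cdot,|Du|)\in L^1(\Omega),\qquad g\coloneqq\frac{10^{n-1}}\delta\mathbf{M}_1(\mu).
\end{equation}

\begin{lemma}\label{lem.sola}
Assume \eqref{growth}--\eqref{rate}. There is $R_0\equiv R_0(\data,\alpha,[a]_\alpha,|\mu|(\Omega),\varepsilon)\in(0,1)$ such that, for every ball $B=B_r(y)$ with $r\le R_0$ and $5B\Subset\Omega$,
\[ \fint_{5B}(f+g)\dx\le\lambda\quad\implies\quad\fint_B(f-N\lambda)_+\dx\le\varepsilon\lambda. \]
\end{lemma}

\begin{proof}
\textit{Step 1: Reduction to energy solutions.}
Let $u_j,\mu_j$ be as in Definition \ref{def.sola}, and put
\[ M\coloneqq1+|\mu|(\Omega),\qquad\Lambda\coloneqq\left(\frac M{\delta r^{n-1}}\right)^{1/(p-1)}. \]
By \eqref{muj}, we may assume that $|\mu_j|(\Omega)\le M$ for all $j$. For $l\in\mathbb{R}$ and $k>0$, Lemma \ref{lem.test} allows us to test the equation for $u_j$ with $T_k(u_j-l)+T_k(l)$. This gives $\int_\Omega|DT_k(u_j-l)|^p\dx\le ckM$. Taking for $l$ a median of $u_j$ in $5B$, we infer from Lemma \ref{lem.BG} that
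\begin{equation}\label{apriori}
\fint_{5B}|Du_j|^s\dx\le c\Lambda^s.
\end{equation}
Since $s>q-1$ and $Du_j\to Du$ in $L^1$, Vitali's theorem shows that $f_j\coloneqq h(\cdot,|Du_j|)\to f$ in $L^1(5B)$. Set
\[ \lambda_j\coloneqq\fint_{5B}f_j\dx+\frac{|\mu_j|(5B)}{\delta r^{n-1}}. \]
For every $x\in5B$ we have $\overline{5B}\subset B_{10r}(x)$, and so $|\mu|(\overline{5B})\le\delta r^{n-1}g(x)$. Hence $\limsup_j\lambda_j\le\lambda$ by \eqref{muj}, and it is enough to prove
\begin{equation}\label{goal.j}
\fint_B(f_j-N\lambda_j)_+\dx\le\varepsilon\lambda_j.
\end{equation}
This is trivial if $\lambda_j=0$, so let $\lambda_j>0$.

\smallskip
\textit{Step 2: Rescaling.}
Let $y_0$ be a minimum point of $a(\cdot)$ in $\overline{5B}$, and define $t>0$ by $h(y_0,t)=\lambda_j$. For $x\in B_5$, set
\begin{gather*}
w(x)\coloneqq\frac{u_j(y+rx)}{rt},\qquad\tilde A(x,z)\coloneqq\frac{A(y+rx,tz)}{\lambda_j},\qquad A_0(z)\coloneqq\frac{A(y_0,tz)}{\lambda_j},\\
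b\coloneqq\frac{t^{p-1}}{\lambda_j},\qquad\tilde a(x)\coloneqq\frac{a(y+rx)t^{q-1}}{\lambda_j},\qquad\tilde\mu(x)\coloneqq\frac{r\mu_j(y+rx)}{\lambda_j}.
\end{gather*}
Then $b\in(0,1]$, $\inf\tilde a=1-b$, and $\tilde h(x,|Dw(x)|)=f_j(y+rx)/\lambda_j$. The fields $\tilde A$ and $A_0$ satisfy $\eqref{growth}_{1,2}$ with $\tilde h$ and $h_0$, respectively. Moreover, \eqref{weak} holds by Lemma \ref{lem.test}, and \eqref{normalized} holds by the definition of $\lambda_j$. So \eqref{goal.j} follows from Lemma \ref{lem.key} once we have \eqref{close}. In view of $\eqref{growth}_3$, it suffices to show that $\operatorname{osc}\tilde a\le\delta$.

The quantity
\[ S\coloneqq[a]_\alpha(10r)^\alpha\Lambda^{q-p}=10^\alpha[a]_\alpha\left(\frac M\delta\right)^{\frac{q-p}{p-1}}r^{\alpha-(n-1)\frac{q-p}{p-1}} \]
tends to zero with $r$, by \eqref{rate}. Let $R_0$ be so small that $S\le1$. By \eqref{apriori} and H\"older's inequality,
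\[ h(y_0,t)=\lambda_j\le c\Big(\Lambda^{p-1}+\sup_{5B}a\,\Lambda^{q-1}\Big)\le c(1+S)h(y_0,\Lambda)\le ch(y_0,\Lambda), \]
whence $t\le c\Lambda$. Since $\lambda_j\ge t^{p-1}$, we conclude that
\[ \operatorname{osc}\tilde a\le[a]_\alpha(10r)^\alpha t^{q-p}\le cS\le\delta \]
after decreasing $R_0$ once more.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

\subsection{Proof of Theorem \ref{main.thm}}
With $N\equiv N(\data)$ from Lemma \ref{lem.key}, we set
\begin{equation}\label{def.eps}
K\coloneqq4^nN,\qquad\varepsilon\coloneqq20^{-n}4^{-\gamma}K^{1-\gamma}.
\end{equation}
This fixes $\delta\equiv\delta(\data,\gamma)$, the functions $f,g$ in \eqref{def.fg}, and the radius $R_0$ of Lemma \ref{lem.sola}. Let $B_{2R}\Subset\Omega$ with $2R<R_0$. We may assume that $g\in L^\gamma(B_{2R})$.

\smallskip
\textit{Step 1: Exit time and covering.}
On $B_{2R}$, define
\[ \varrho(x)\coloneqq\operatorname{dist}(x,\partial B_{2R}),\qquad\omega\coloneqq(\varrho/R)^n,\qquad F\coloneqq\omega f,\qquad G\coloneqq\omega(f+g). \]
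We have $\omega\le2^n$ on $B_{2R}$, $\omega\ge1$ on $B_R$, and
\begin{equation}\label{weight}
2^{-n}\omega(x)\le\omega\le2^n\omega(x)\quad\text{on }B_{\varrho(x)/2}(x).
\end{equation}
Consequently, for $\varrho(x)/50\le r\le\varrho(x)/2$,
\[ \fint_{B_r(x)}G\,dy\le200^n\fint_{B_{2R}}(f+g)\,dy\eqqcolon\lambda_0. \]
Let $\lambda>\lambda_0$. For almost every $x\in\{G>\lambda\}$ there is a largest $r\le\varrho(x)/2$ with $\fint_{B_r(x)}G\,dy=\lambda$, and this radius is less than $\varrho(x)/50$. Vitali's covering lemma provides countably many disjoint balls $\tilde B_i$, with centers $x_i$, such that the balls $5\tilde B_i$ cover almost all of $\{G>\lambda\}$ and
\begin{equation}\label{exit}
25\tilde B_i\subset B_{\varrho(x_i)/2}(x_i),\qquad\fint_{\tilde B_i}G\dx=\lambda,\qquad\fint_{25\tilde B_i}G\dx\le\lambda.
\end{equation}

\smallskip
\textit{Step 2: Estimates on level sets.}
By \eqref{weight} and \eqref{exit}, the average of $f+g$ over $25\tilde B_i$ is at most $\lambda_i\coloneqq2^n\lambda/\omega(x_i)$. Lemma \ref{lem.sola}, applied to $B=5\tilde B_i$, gives
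\[ \int_{5\tilde B_i}(F-K\lambda)_+\dx\le2^n\omega(x_i)\int_{5\tilde B_i}(f-N\lambda_i)_+\dx\le20^n\varepsilon\lambda|\tilde B_i|=20^n\varepsilon\int_{\tilde B_i}(2G-\lambda)\dx. \]
We sum over $i$, noting that $\{F>K\lambda\}\subset\{G>\lambda\}$ and $G=F+\omega g$. For all $\lambda>\lambda_0$, we obtain
\begin{equation}\label{level.set}
\int_{B_{2R}}(F-K\lambda)_+\dx\le2\cdot20^n\varepsilon\int_{B_{2R}}\big[(F-\lambda/4)_++(\omega g-\lambda/4)_+\big]\dx.
\end{equation}
For $\lambda\le\lambda_0$, we simply bound the left-hand side by $\int_{B_{2R}}F\dx$.

\smallskip
\textit{Step 3: Integration and conclusion.}
For $t>0$, let
\[ \Phi(t)\coloneqq\gamma(\gamma-1)\int_0^t\lambda^{\gamma-2}\int_{B_{2R}}(F-\lambda)_+\dx\,d\lambda. \]
This is finite because $F\in L^1(B_{2R})$ and $\gamma>1$. By Fubini's theorem, it increases to $\int_{B_{2R}}F^\gamma\dx$ as $t\to\infty$. We multiply the estimates of Step 2 by $\gamma(\gamma-1)\lambda^{\gamma-2}$ and integrate over $(0,t)$, which gives
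\[ K^{1-\gamma}\Phi(Kt)\le\gamma\lambda_0^{\gamma-1}\int_{B_{2R}}F\dx+2\cdot20^n4^{\gamma-1}\varepsilon\left[\Phi(t/4)+\int_{B_{2R}}(\omega g)^\gamma\dx\right]. \]
By \eqref{def.eps}, the factor in front of the bracket is $K^{1-\gamma}/2$. Since $\Phi(t/4)\le\Phi(Kt)<\infty$, we may absorb this term and then let $t\to\infty$. Using $\fint_{B_{2R}}F\dx\le\lambda_0$ and $2\gamma\le4^\gamma$, we find
\[ \fint_{B_{2R}}F^\gamma\dx\le(4K\lambda_0)^\gamma+\fint_{B_{2R}}(\omega g)^\gamma\dx. \]
As $f\le F$ on $B_R$ and $\omega\le2^n$, the definition of $\lambda_0$ and H\"older's inequality now give
\[ \left(\fint_{B_R}f^\gamma\dx\right)^{1/\gamma}\le c\fint_{B_{2R}}f\dx+c\left(\fint_{B_{2R}}g^\gamma\dx\right)^{1/\gamma} \]
with $c\equiv c(\data)$. In view of \eqref{def.fg}, this is \eqref{main.est}. Covering a compact subset of $\Omega$ by finitely many small balls yields \eqref{implication}. \qed

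\end{document}
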